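\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{comments}{Comments}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pu}{\mathcal P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title[The {\L}ojasiewicz exponent without isolatedness]{The {\L}ojasiewicz exponent of non-degenerate singularities, isolated or not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the best exponent in the {\L}ojasiewicz gradient inequality for a generic holomorphic germ with any given Newton polyhedron, in any dimension and with no assumption on the critical locus. This value is the largest one taken by non-degenerate germs with that polyhedron. In three variables all of them take it, and it is a maximum over explicitly described faces. This removes isolatedness from a theorem of Brzostowski, Krasi\'nski and Oleksik. In four or more variables, two non-degenerate germs with the same polyhedron can have different exponents.
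\end{abstract}

\maketitle

\section{Introduction}

By a \emph{singularity} we mean a non-zero holomorphic germ $f:(\C^n,0)\to(\C,0)$ with $\nabla f(0)=0$. Its \emph{gradient exponent} $\theta_0(f)$ is the least $\theta$ such that, for some $C>0$,
\[
|\nabla f(z)|\ge C|f(z)|^{\theta}\quad\text{near }0 .
\]
If the critical point is isolated, there is also a least exponent $\mathcal L_0(f)$ in the inequality $|\nabla f(z)|\ge C|z|^{\mathcal L}$, and Teissier \cite{Tei} proved that
\begin{equation}\label{teissier}
\mathcal L_0(f)+1=\frac1{1-\theta_0(f)} .
\end{equation}
So $\theta_0$ is the form of the {\L}ojasiewicz exponent that makes sense for every singularity.

Arnold asked that the discrete invariants of a generic singularity be expressed through its Newton polyhedron \cite[Problem 1975-1]{Arn}. For $\mathcal L_0$ and non-degenerate \emph{isolated} singularities this was done by Lenarcik \cite{Len} for $n=2$, and by Brzostowski, Krasi\'nski and Oleksik \cite{BKO} for $n=3$, building on \cite{Ole,Brz}. Their result is that $\mathcal L_0(f)+1$ is the largest axial intercept of the plane of a non-exceptional two-dimensional face, provided such a face exists. Sigur{\dh}sson \cite{Sig} disproved the direct extension to $n=4$ conjectured in \cite{BKO12}, and expressed $\mathcal L_0$ in all dimensions by Newton numbers of subdiagrams. Formulas are also available when the Jacobian ideal itself is Newton non-degenerate \cite{Biv,AH}. For non-isolated singularities, the closest work we know is Oka's \cite{Oka20}, which bounds $\theta_0$ from above under a tameness hypothesis.

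Here we drop both isolatedness and the restriction on $n$. Theorem~\ref{main} gives the exponent of a generic germ with an arbitrary Newton polyhedron, and shows that no non-degenerate germ with this polyhedron has a larger one. Theorem~\ref{surf} is a face-by-face formula for all non-degenerate surface singularities. One would like the polyhedron to determine $\theta_0$ for every non-degenerate germ. Theorem~\ref{counter} shows that this fails for each $n\ge4$.

The new contributions come from unbounded faces whose face functions become singular on slices arbitrarily close to the origin. They depend on the lattice points lying just above such a face. The proof treats the coefficients of $f$ as extra variables, and determines the Rees divisors of the resulting function by counting critical points over Puiseux series.

\section{The main theorem}

The \emph{Newton polyhedron} of $A\subset\N^n$ is $\Gamma_+(A)=\conv(A)+\R^n_+$, and $\Gamma_+(f)$ is that of the support of $f$. The germ $f$ is \emph{non-degenerate} if, for every compact face, the sum of the terms of $f$ on this face has no critical point in $(\C^*)^n$. This is a generic condition \cite{Kou}.

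Fix a finite non-empty set $A\subset\N^n$ of exponents of degree at least $2$, none of them coordinatewise smaller than another. Let $\mathcal N(A)$ be the set of non-degenerate germs $f$ that lie in the ideal $(z^a:a\in A)$ and satisfy $\Gamma_+(f)=\Gamma_+(A)$. Every non-degenerate singularity belongs to some $\mathcal N(A)$: take the minimal elements of its support.

For $J\subset\{1,\dots,n\}$, let $I$ be its complement, $\pi:\R^n\to\R^J$ the projection, $A_J=\pi(A)$ and $\Gamma_J=\pi(\Gamma_+(A))$. We consider only those $J$ with $0\notin A_J$. If $S$ is a compact face of $\Gamma_J$, or is empty, let $V_S$ be its linear span and put $A_S=\{a\in A:\pi a\in S\}$. A \emph{circuit} is a minimal linearly dependent family of vectors.

\begin{definition}\label{wild}
A non-empty compact face $S$ of $\Gamma_J$ is \emph{wild} if there are $u\in\Q^n_{>0}$, subspaces $0=V_0\subsetneq\dots\subsetneq V_k=V_S$ and sets $R_1,\dots,R_k\subset A_S$ such that:
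\begin{enumerate}[(W1)]
\item the classes of $\pi a$, $a\in R_i$, modulo $V_{i-1}$ form a circuit spanning $V_i/V_{i-1}$;
\item all points of $R_i$ minimize $\langle u,\cdot\rangle$ on $\{a\in A_S:\pi a\notin V_{i-1}\}$;
\item $\dim(\conv R_1+\dots+\conv R_k)=\dim V_S$.
\end{enumerate}
A \emph{frame} is a pair $(J,S)$ in which $S$ is empty or wild.
\end{definition}

For example, a vertex of $\Gamma_J$ is wild exactly when at least two vertices of $\Gamma_+(A)$ project to it.

Let $(J,S)$ be a frame, let $\emptyset\ne K\subset J$ satisfy $S\subset\R^K$, and let $v\in\Q^K$ satisfy $\langle v,\cdot\rangle=1$ on $S$. Assign the \emph{height}
\[
\langle v,p\rangle\ \text{ to each }p\in(A_J\cap\R^K)\setminus S,\qquad 1+v_j\ \text{ to each unit vector }e_j,\ j\in K .
\]
Let $\psi(v)$ be the least height. The \emph{cell} $\Delta(v)\subset\R^K/V_S$ is the convex hull of the classes of the points of least height, and $\psi(v)$ is its \emph{level}. For $\gamma>1$ put
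\begin{equation}\label{nu}
\nu_{J,S}(\gamma)=\sum_{K}(-1)^{|J\setminus K|}\sum_{v\in\Q^K,\ \psi(v)=\gamma}\Vol\Delta(v).
\end{equation}
Here $\Vol$ is the volume in $\R^K/V_S$ for which a unimodular simplex of the image of $\Z^K$ has volume $1$; in a space of dimension zero, a point has volume $1$. A cell of full dimension determines $v$, so only finitely many terms are non-zero. Define
\[
\vartheta(A)=\max\{1/\gamma:\ \gamma>1,\ \nu_{J,S}(\gamma)\ne0\text{ for some frame }(J,S)\}.
\]
Let $\vartheta_0(A)$ be the same maximum over the frames with $S=\emptyset$, or $0$ if they contribute nothing.

\begin{theorem}\label{main}
Every $f\in\mathcal N(A)$ satisfies
\[
\vartheta_0(A)\le\theta_0(f)\le\vartheta(A).
\]
Moreover, $\theta_0(f)=\vartheta(A)$ in each of the following cases:
\begin{enumerate}[(a)]
\item the vector of coefficients of $z^a$, $a\in A$, in $f$ avoids a certain proper algebraic subset of $\C^A$, which depends only on $A$;
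\item there are no wild faces;
\item $f$ has an isolated singularity;
\item $n\le3$.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)} the value is $\vartheta_0(A)$. In case {\rm(d)} it is $\max\{\vartheta_0(A),\,1-1/\ord f\}$.
\end{theorem}

\begin{comments}
1. Let $S=\emptyset$. A cell of positive volume contains points of both kinds. It is therefore the convex hull of the face of $\Gamma_J\cap\R^K$ supported by $v$ and of those $e_j$ for which $v_j$ is least. Then $1/\psi(v)=1-1/m$, where $m$ is the largest axial intercept of the supporting hyperplane. In particular $\vartheta_0(A)$ depends only on $\Gamma_+(A)$.

2. Let $S$ be a wild facet of $\Gamma_J$, with equation $\langle v,\cdot\rangle=d$, $v>0$. Then \eqref{nu} has a single term, and $S$ contributes $d/d'$. Here $d'$ is the least value greater than $d$ of $\langle v,\cdot\rangle$ on $A_J+\N^J$.

3. By \eqref{teissier}, case (c) computes $\mathcal L_0(f)$. A formula of this kind, by alternating sums of volumes, is already in \cite{Sig}. The novelty of Theorem~\ref{main} lies in the non-isolated case.
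\end{comments}

Taking for $A$ the minimal lattice points of a polyhedron, we answer Arnold's question for $\theta_0$.

\begin{corollary}
Let $\Gamma$ be the Newton polyhedron of a singularity, and let $A$ be the set of minimal elements of $\Gamma\cap\Z^n$. A generic germ with Newton polyhedron $\Gamma$ has gradient exponent $\vartheta(A)$. This is the maximum of $\theta_0$ over all non-degenerate germs with Newton polyhedron $\Gamma$.
\end{corollary}

For $n=3$ the alternating sums can be eliminated. Consider vectors $v\in\Q^3_{\ge0}$ whose least positive coordinate is $1$. Let $l(v)$ be the minimum of $\langle v,\cdot\rangle$ on $\Gamma_+(f)$, and let $S_v$ be the face, bounded or not, where it is attained. A variable is \emph{heavy} if its weight exceeds $1$. We call $v$
\begin{itemize}
\item \emph{principal} if the projection of $S_v$ to the space of heavy coordinates has full dimension (this holds if no variable is heavy);
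\item \emph{exceptional} if some heavy variable occurs in exactly one vertex of $S_v$, and occurs there with exponent $1$;
\item \emph{special} if two variables are heavy and $S_v$ is an edge joining a pure power of the third variable to a monomial divisible by both heavy ones.
\end{itemize}
Finally, $v$ is \emph{essential} if it is special, or principal and not exceptional.

\begin{theorem}\label{surf}
Every non-degenerate singularity $f:(\C^3,0)\to(\C,0)$, isolated or not, satisfies
\[
\frac1{1-\theta_0(f)}=\max\{l(v):v\text{ essential}\}.
\]
\end{theorem}

If $S_v$ is a compact two-dimensional face, then $l(v)$ is the intercept used in \cite{BKO}. No assumption on the existence of non-exceptional faces is needed. For $xy+z^k$, $k\ge3$, the maximum $k$ is given by a special vector. For $x^ay^b+z^2$, $a+b\ge3$, the maximum $a+b$ is given by $v=(1,1,\frac{a+b}2)$.

\begin{theorem}\label{counter}
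The polynomials
\[
f_0=x_1(y^4+z^6)+x_2y^2z^3,\qquad f_N=f_0+x_1^Ny^3z^2\quad(N\ge1)
\]
are non-degenerate, and have the same Newton polyhedron and the same terms on its compact faces. However, $\theta_0(f_0)=6/7$ and $\theta_0(f_N)=12/13$. The same holds if they are regarded as functions of $n>4$ variables.
\end{theorem}

\section{Preliminaries}

Let $\Pu$ be the field of convergent Puiseux series in $t$, viewed as functions of small $t>0$. An \emph{arc} is a point with coordinates in $\Pu$. We use curve selection in the following form. If a semialgebraic condition with parameters in $\Pu$ can be satisfied for arbitrarily small $t$, then it is satisfied by an arc. If it has finitely many solutions for each small $t$, then they are the values of finitely many arcs.

We write $\theta_p(g)$ for the gradient exponent of $g$ at a critical point $p$ with $g(p)=0$. Clearly $\theta_p(g)\ge1/\gamma$ whenever there are arcs, with limits arbitrarily close to $p$, along which $\ord\nabla g\ge1$ and $\ord g=\gamma>0$.

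\begin{theorem}[\cite{Ber,Kou}]\label{bern}
Let $k$ Laurent polynomials in $k$ variables have the same $k$-dimensional Newton polytope $P$. Suppose that their truncations to each proper face of $P$ have no common zero in $(\C^*)^k$. Then they have exactly $\Vol P$ common zeros in $(\C^*)^k$, counted with multiplicities.
\end{theorem}

Let $g$ be a non-constant polynomial on $\C^N$, and let $Y\to\C^N$ be the normalized blow-up of the ideal $(\nabla g)$. The components $E$ of the zero set of the pulled-back ideal are the \emph{Rees divisors} of $g$. The image $Z_E\subset\C^N$ is the \emph{centre} of $E$.

\begin{theorem}[\cite{LT}]\label{rees}
If $g(p)=0$ and $\nabla g(p)=0$, then $\theta_p(g)$ is the maximum of $\ord_E(\nabla g)/\ord_E(g)$ over the Rees divisors with $p\in Z_E$.
\end{theorem}

An \emph{$E$-arc} is the image in $\C^N$ of a curve transversal to $E$ at a general point, parametrized so that $\ord\nabla g=1$. The following fact is well known (cf.\ \cite{LM}).

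\begin{lemma}\label{conormal}
Suppose that $g$ vanishes on $Z_E$. The limits of $(x(t),t^{-1}\nabla g(x(t)))$ along $E$-arcs $x(t)$ form a dense subset of the conormal variety of $Z_E$, which has dimension $N$.
\end{lemma}

\begin{proof}
Near a general point of $E$, choose coordinates $(e,\tau)$ with $E=\{\tau=0\}$, $g=\tau^\lambda$ and $\nabla g=\tau^\rho\eta$, where $\eta\ne0$. The form $\sum\eta_i\,dx_i=\tau^{-\rho}dg$ kills the vectors $\partial/\partial e_i$ for $\tau\ne0$, hence also on $E$. So $\eta|_E$ is conormal to $Z_E$. The map $(x,[\eta]):E\to\C^N\times\mathbb P^{N-1}$ is finite, so its image has dimension $N-1$ and is the whole projectivized conormal variety. Rescaling $t$ rescales the limit covector.
\end{proof}

\section{Existence of critical arcs of a given level}

Let $X=(\C^*)^r\times\C^s$ and $k=r+s$. Consider
\[
h=\sum_{p\in B}h_p(t)y^p,\qquad h_p\in\Pu^*,
\]
where the finite set $B\subset\Z^r\times\N^s$ generates the cone $\R^r\times\R_+^s$. For $u\in\Q^k$ put $\psi_h(u)=\min_p(\ord h_p+\langle u,p\rangle)$. Let $G(u)\subset B$ be the set where this minimum is attained. For $G\subset B$, let $h_G$ be the sum of the $y^p$, $p\in G$, each multiplied by the leading coefficient of $h_p$. We call $h$ \emph{regular} if, whenever $\psi_h(u)>1$, the polynomial $h_{G(u)}$ and its partial derivatives have no common zero in $(\C^*)^k$. The \emph{level} of an arc $y\in X(\Pu)$ is $\min_p\ord(h_py^p)$.

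For $L\subset\{r+1,\dots,k\}$, let $h^L$ be the restriction of $h$ to $X_L=\{y_j=0,\ j\in L\}$. It is regular if $h$ is, as one sees by taking $u_j$ large for $j\in L$. Let $W_L(\gamma)$ be the sum of the volumes $\Vol\conv G(u)$, formed for $h^L$ in dimension $k-|L|$, over all $u$ with $\psi_{h^L}(u)=\gamma$. Put
\[
\nu_h(\gamma)=\sum_L(-1)^{|L|}W_L(\gamma).
\]
The next result is a version of Kushnirenko's formula for a single level. Related counts of critical points by their asymptotics appear in \cite{Sel,Sig}.

\begin{proposition}\label{count}
Let $h$ be regular and $\gamma>1$. Then $\nu_h(\gamma)\ge0$, and $\nu_h(\gamma)>0$ if and only if $h$ has a critical point $y\in X(\Pu)$ of level $\gamma$. At every such point, $\ord h(y)=\gamma$.
\end{proposition}

\begin{proof}
The case $k=0$ is trivial. For $\beta\in\C^k$ consider the system
\begin{equation}\label{beta}
y_i\,\partial h/\partial y_i-\beta_ih=0,\qquad i=1,\dots,k .
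\end{equation}
Let an arc $y$ of finite level $\lambda>1$ solve it, where $\beta$ may also be an arc, with limit $\beta^0$. Put $u=\ord y$, replacing infinite entries by large numbers, and $G=G(u)$. Let $\xi$ be the vector of leading coefficients of $y$, with $1$ in place of vanishing coordinates. The coefficient of $t^\lambda$ in \eqref{beta} gives $\xi_i\partial_ih_G(\xi)=\beta_i^0h_G(\xi)$. By regularity, $h_G(\xi)\ne0$. Dividing by it, we obtain
\begin{equation}\label{aff}
\ord h(y)=\lambda,\qquad \beta^0\in\aff_\C G .
\end{equation}
This proves the last assertion.

Choose $\delta>0$ so that the ball $|\beta|\le\delta$ meets $\aff_\C G$, for $G\subset B$, only if $0\in\aff G$. If $0=\sum_{p\in G}\mu_pp$ with $\sum\mu_p=1$, then $\lambda=\sum\mu_p\ord h_p$. So for $|\beta|\le\delta$ the level $\lambda$ lies in a fixed finite set. Choose a rational $0<\varepsilon<\gamma-1$ such that $[\gamma-\varepsilon,\gamma+\varepsilon]$ contains no element of this set other than $\gamma$. By the assumption on $B$, the set
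\[
\Omega_t=\{y\in X:\ t^{\gamma+\varepsilon}\le\max_p|h_p(t)y^p|\le t^{\gamma-\varepsilon}\}
\]
is compact. By curve selection, \eqref{beta} has no solution on $\partial\Omega_t$ for small $t$ and $|\beta|\le\delta$. Hence it has finitely many solutions in $\Omega_t$, and their number, with multiplicities, does not depend on $\beta$. For fixed $\beta$ and small $t$, they are exactly the values of the solution arcs of level $\gamma$.

Take $\beta$ general. By \eqref{aff}, each solution arc has $\aff G=\R^k$, and so has no vanishing coordinate. Its leading coefficients solve the system $y_i\partial_ih_G-\beta_ih_G=0$, whose equations all have Newton polytope $\conv G$. The points of $G$ on a proper face form a set $G(u')$ with $u'$ close to $u$, and $\beta\notin\aff_\C G(u')$. The argument for \eqref{aff} shows that the truncations to this face have no common zero in the torus. By Theorem~\ref{bern} there are $\Vol\conv G$ solutions. They are simple, by Sard's theorem for the map $(y_i\partial_ih_G/h_G)_i$. By the implicit function theorem, each lifts to a unique simple solution arc. So \eqref{beta} has $W_\emptyset(\gamma)$ solutions in $\Omega_t$.

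Now take $\beta=0$. Let $n_L$ be the number of critical points of $h^L$ in $\Omega_t\cap X_L$, with multiplicities. Intersection multiplicity is additive in each equation $y_j\cdot\partial_jh=0$, so $\sum_Ln_L=W_\emptyset(\gamma)$. The same argument for $h^{L_0}$ gives $\sum_{L\supset L_0}n_L=W_{L_0}(\gamma)$. M\"obius inversion yields $n_\emptyset=\nu_h(\gamma)$.
\end{proof}

\section{The geometry of wild faces}

For $S$ empty or a compact face of $\Gamma_J$, put
\[
\mathcal C_S=\Big\{(\xi,c)\in(\C^*)^n\times\C^A:\ \sum_{a\in A_S}c_a\xi^a\,\pi a=0\Big\}.
\]
This is a vector bundle over the torus, so it is irreducible of dimension $n+|A|-\dim V_S$. Let $Z_S\subset\C^n\times\C^A$ be the closure of its image under $(\xi,c)\mapsto((\xi_I,0),c)$.

The equation says that $\sum_{a\in A_S}c_az^a$ is critical with respect to the variables $z_J$. So the next proposition makes wildness a combinatorial form of the failure of Oka's local tameness \cite{Oka15}. The idea of describing such systems by chains of circuits comes from the tropical theory of discriminants \cite{DFS,Est}.

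\begin{proposition}\label{wildprop}
A non-empty compact face $S$ of $\Gamma_J$ is wild if and only if $Z_S\supset\{0\}\times\C^A$.
\end{proposition}

\begin{proof}
By (W1), $\sum(|R_i|-1)=\dim V_S$. So (W3) says that, after fixing $a_i\in R_i$, the vectors $a-a_i$ with $a\in R_i\setminus\{a_i\}$, $1\le i\le k$, are linearly independent.

Suppose that $S$ is wild, with $u$ integral, and let $w_i$ be the value of $\langle u,\cdot\rangle$ on $R_i$. Choose linear maps $\lambda_i:V_S\to V_i/V_{i-1}$ extending the quotient maps. Together they are injective. Put $c_a=s^ic'_a$ for $a\in R_i$, and $c_a=s^{k+1}c'_a$ for all other $a$. The condition $(t^u\xi,c)\in\mathcal C_S$ becomes
\[
s^{-i}t^{-w_i}\sum_{a\in A_S}c_at^{\langle u,a\rangle}\xi^a\lambda_i(\pi a)=0,\qquad i=1,\dots,k .
\]
By (W2) these equations are polynomial in $s$ and $t$. At $s=t=0$ they read $\sum_{a\in R_i}c'_a\xi^a\lambda_i(\pi a)=0$. They hold at $\xi=(1,\dots,1)$ if each $c'|_{R_i}$ is the linear relation of the circuit. The kernel of the differential in $\xi$ at this point consists of the vectors that are constant on each $R_i$. By (W3) it has codimension $\dim V_S$, so the differential is onto. Hence solutions $\xi$ near $(1,\dots,1)$ exist for all nearby $c'$ and small $s,t$. Fixing $s\ne0$ and letting $t\to0$, we see that $Z_S$ contains $(0,c)$ for an open set of $c$, and therefore for all $c$.

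Conversely, let $Z_S\supset\{0\}\times\C^A$. For each $c$, curve selection gives an arc $(z(t),c(t))$ in $\mathcal C_S$ with $z_I(t)\to0$ and $c(t)\to c$. We may multiply $z_J(t)$ by a high power of $t^v$, where $v>0$ supports $S$, and so assume that $u=\ord z\in\Q^n_{>0}$. The leading coefficients $\xi$ of $z(t)$ satisfy
\begin{equation}\label{initial}
\sum_{a\in A_S,\ \langle u,a\rangle=w}c_a\xi^a\,\pi a\ \in\ \operatorname{span}\{\pi a:a\in A_S,\ \langle u,a\rangle<w\}\qquad\text{for all }w .
\end{equation}
There are countably many $u$. So for one of them, \eqref{initial} is solvable in the torus for a Zariski dense, constructible set of $c$. It is then solvable over the algebraically closed field of Hahn series $\C((s^{\R}))$ for the algebraically independent values $c_a=s^{\omega_a}$, where the $\omega_a\in\R$ are linearly independent over $\Q$. Fix such a solution $\xi$.

Suppose that $V_{i-1}\ne V_S$ has been constructed. Let $w$ be the minimum of $\langle u,a\rangle$ over those $a\in A_S$ with $\pi a\notin V_{i-1}$. Reduce \eqref{initial} modulo $V_{i-1}$, and take the non-zero terms of least order in $s$. Their vectors $\pi a$ are linearly dependent modulo $V_{i-1}$, so they contain a circuit $R_i$. Put $V_i=V_{i-1}+\operatorname{span}\pi(R_i)$. Then (W1) and (W2) hold, and the $R_i$ are disjoint. For $a\in R_i$ we have $\langle\ord_s\xi,a-a_i\rangle=\omega_{a_i}-\omega_a$. The right-hand sides with $a\neq a_i$ are linearly independent over $\Q$, and (W3) follows.
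\end{proof}

\begin{lemma}\label{two}
If $\Gamma_J$ has a wild face, then $|I|\ge2$.
\end{lemma}

\begin{proof}
The set $R_1$ is affinely independent. Its projection is linearly dependent and lies in a hyperplane missing $0$, so it is affinely dependent. Hence some non-zero vector of $\R^I$ is parallel to $\aff R_1$. This vector is orthogonal to $u>0$, so it has at least two non-zero coordinates.
\end{proof}

\section{The universal family}

Put $F(z,c)=\sum_{a\in A}c_az^a$, a polynomial on $\C^n\times\C^A$. Let $U$ be the set of $c$ with $F(\cdot,c)\in\mathcal N(A)$. We begin with a standard consequence of non-degeneracy (cf.\ \cite{Yos}).

\begin{lemma}\label{ineq}
Near $(0,c^0)$, where $c^0\in U$, we have $\sum_{a\in A}|z^a|\le C\sum_i|z_i\,\partial F/\partial z_i|$. In particular,
\begin{equation}\label{cond}
|\nabla_cF|\le C'|z|\,|\nabla_zF| .
\end{equation}
\end{lemma}

\begin{proof}
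Otherwise there is an arc tending to $(0,c^0)$ along which the right-hand side has higher order than the left-hand side. After a perturbation of high order, no $z_i(t)$ vanishes identically. The leading coefficients of $z(t)$ then form a critical point, in the torus, of the part of $F(\cdot,c^0)$ on the compact face supported by $\ord z$. This contradicts $c^0\in U$.
\end{proof}

Inequality \eqref{cond} is Teissier's condition (c) \cite{Tei}. The next lemma is in the spirit of Hironaka's theorem on normal cones along Whitney strata \cite{Hir}.

\begin{lemma}\label{centre}
If the centre $Z$ of a Rees divisor of $F$ contains a point $(0,c^0)$ with $c^0\in U$, then it contains $\{0\}\times\C^A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{conormal} and \eqref{cond}, the conormal vectors $(\eta,\zeta)$ at smooth points $(z,c)$ of $Z$ near $(0,c^0)$ satisfy $|\zeta|\le C'|z||\eta|$. By duality, at these points each $\dot c\in\C^A$ lifts to a tangent vector $(\dot z,\dot c)$ of $Z$ with $|\dot z|\le C'|z||\dot c|$. If $Z\subset\{z=0\}$, this already proves the lemma.

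Otherwise, take the normalized blow-up of $Z$ along the ideal $(z_1,\dots,z_n)$. Let $D$ be a component of the exceptional divisor that meets the fibre over $(0,c^0)$. Work at a general point of $D$ near this fibre. After renumbering the variables, there are local coordinates $(e,\tau)$ with $D=\{\tau=0\}$, such that $z_1=\tau^\kappa$ generates the ideal. The map $\chi=(z_2/z_1,\dots,z_n/z_1,c)$ is finite on $D$, so it is an immersion on $D$ at our point.

Fix $\dot c$. At general nearby points off $D$, write the lift of $\dot c$ as $(\dot e,\dot\tau)$. Since $\dot z=O(z_1)$, we have $\dot\tau=O(\tau)$, and $\dot\chi$ is bounded. Hence $\dot e$ is bounded. A limit of these vectors is tangent to $D$ and projects to $\dot c$. Thus $c:D\to\C^A$ is dominant, and the image of $D$ in $Z\cap\{z=0\}$ is dense in $\{0\}\times\C^A$.
\end{proof}

By Theorem~\ref{rees} and Lemma~\ref{centre}, the number $\Theta=\theta_{(0,c)}(F)$ is the same for all $c\in U$.

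\begin{proposition}\label{universal}
Every $f\in\mathcal N(A)$ satisfies $\theta_0(f)\le\Theta$. Equality holds if the coefficient vector of $f$ avoids a certain proper algebraic subset of $\C^A$.
\end{proposition}

\begin{proof}
Write $f(z)=F(z,\tilde c(z))$ with $\tilde c$ holomorphic. Then $\tilde c(0)$ is the coefficient vector of $f$. It lies in $U$, because $f-F(\cdot,\tilde c(0))$ has no terms on compact faces. On the graph of $\tilde c$ we have $\nabla f=\nabla_zF+O(\sum|z^a|)$. By Lemma~\ref{ineq}, near the origin,
\begin{equation}\label{compare}
|\nabla f|\asymp|\nabla F|\ \text{ on the graph},\qquad \sum_{a\in A}|z^a|\le C\sum_i|z_i\,\partial f/\partial z_i| .
\end{equation}
This gives $\theta_0(f)\le\Theta$.

Let $E$ be a Rees divisor computing $\Theta$. Take a resolution of the normalized blow-up on which the ideals $(z_1,\dots,z_n)$, $(F)$ and $(\nabla F)$ become monomial with respect to one simple normal crossing divisor. Denote the strict transform of $E$ again by $E$. Suppose that $\tilde c(0)$ is a regular value of the restriction of $c$ to each stratum of this divisor. This excludes only a subset of a proper algebraic set.

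By Lemma~\ref{centre}, some $w\in E$ lies over $(0,\tilde c(0))$. The stratum through $w$ lies over $\{z=0\}$, so the map $c-\tilde c(z)$ is a submersion on it at $w$. Hence this map, together with equations of the components through $w$, is part of a coordinate system at $w$. Its zero fibre therefore contains curves transversal to $E$ at points that are arbitrarily close to $w$ and lie on no other component. Along their images, $\ord\nabla f/\ord f=\Theta$ by \eqref{compare}. Thus $\theta_0(f)\ge\Theta$.
\end{proof}

\section{Proof of the main theorem}

\subsection*{Step 1. An auxiliary polynomial}
Fix a frame $(J,S)$, and let $K_0$ be the smallest set with $S\subset\R^{K_0}$. Let $T\subset(\C^*)^J$ be the subtorus with character lattice $\Lambda=\Z^J/(V_S\cap\Z^J)$. It has dimension $|J|-\dim V_S$, and $T=T'\times(\C^*)^{J\setminus K_0}$ with $T'\subset(\C^*)^{K_0}$. Put $X=T'\times\C^{J\setminus K_0}$. Points $y\in X$ act on $z\in\C^n$ by multiplying the coordinates $z_J$. This action preserves $F_S=\sum_{a\in A_S}c_az^a$. For $b\in\C^J$ put
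\[
H(z,c,b)=F-F_S-t\sum_{j\in J}b_jz_j .
\]

Consider an arc $(z(t),c(t),b(t))$ with $c$ and $b$ bounded and $z(t)$ in the torus. Assume that $\ord z_i=0$ for $i\in I$, and that $v=\ord z_J$ equals $1$ on $S$. Its \emph{initial data} are $(\xi,c(0),b(0))$, where $\xi$ is the vector of leading coefficients of $z$. Put
\[
h(y)=H(y\cdot z(t),c(t),b(t)),\qquad y\in X .
\]
The possible exponents of $h$ are the classes in $\Lambda$ of the points of $A_J\setminus S$ and of the $e_j$. They generate the cone required in Section~4, because $V_S$ meets the relative interior of $\R^{K_0}_+$.

The expected leading coefficient of $h$ at a given class is the sum of the numbers $c_a(0)\xi^a$ and $-b_j(0)\xi_j$ over the terms of least height in this class. Which terms these are does not depend on $v$. On $\mathcal C_S\times\C^J$, the coordinates $c_a$ ($a\notin A_S$) and $b_j$ are unconstrained, and different classes involve different coordinates. So these sums take arbitrary values.

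By Bertini's theorem, there is a dense Zariski open set $\mathcal G\subset\mathcal C_S\times\C^J$ of initial data for which all these sums are non-zero and $h$ is regular. We take the largest such open set. It is invariant under the action of $T$ on $\xi$. For initial data in $\mathcal G$, the definitions give
\begin{equation}\label{match}
\psi_h(u)=\psi(v+u)\quad(u\in V_S^\perp),\qquad \nu_h=\nu_{J,S}.
\end{equation}

We shall also use an Euler identity. Now allow the coordinates $z_j(t)$, $j\in J\setminus K_0$, to vanish, and replace the corresponding $v_j$ by large numbers. Suppose that $\psi(v)=\gamma>1$, and that $\partial F/\partial z_j=tb_j$ along the arc for all $j\in J$. Apply $\sum v_jz_j\,\partial/\partial z_j$ to $F-t\sum b_jz_j$. Since every term of $H$ has order at least its height, we get
\[
0=F_S+\gamma(F-F_S)-(\gamma-1)\,t\sum b_jz_j+o(t^\gamma),
\]
that is,
\begin{equation}\label{euler}
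F=(1-\gamma)H+o(t^\gamma).
\end{equation}

\subsection*{Step 2. The inequality $\Theta\le\vartheta(A)$}
Let $E$ be a Rees divisor of $F$ that computes $\Theta$, so that $Z_E\supset\{0\}\times\C^A$. Along $E$-arcs, the vector $v=\ord z\ge0$ is fixed. Let $J=\{j:v_j>0\}$. Since $z^a=\partial F/\partial c_a$, we have $\langle v,a\rangle\ge1$ for all $a\in A$. Hence $S=\{p\in\Gamma_J:\langle v_J,p\rangle=1\}$ is empty or a compact face. Put $b_j(t)=t^{-1}\partial F/\partial z_j$ for $j\in J$; these are bounded.

For $j\in J$ we have $z_j\,\partial F/\partial z_j=o(t)$, which means that $(\xi,c(0))\in\mathcal C_S$. The limits $((\xi_I,0),c(0))$ of $E$-arcs are dense in $Z_E$, so $Z_E\subset Z_S$. By Proposition~\ref{wildprop}, $(J,S)$ is a frame. Also $\gamma=\psi(v_J)>1$.

We claim that some $E$-arc has initial data in $\mathcal G$. The limit of $(z,c,t^{-1}\nabla F)$ along an $E$-arc is the value, at its initial data, of the map
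\[
\Phi(\xi,c,b)=\big((\xi_I,0),\ c;\ \nabla_{z_I}F_S(\xi,c),\ b,\ \nabla_cF_S(\xi,c)\big).
\]
This map is $T$-invariant. The variety $\mathcal C_S\times\C^J$ is irreducible of dimension $n+|A|+\dim T$, and $T$ acts freely on it. So $\Phi$ sends the complement of $\mathcal G$ to a constructible set of dimension less than $n+|A|$. By Lemma~\ref{conormal}, the limits do not all lie in this set. This proves the claim.

For such an arc, $y=(1,\dots,1)$ is a critical point of $h$ of level $\gamma$. Indeed, $F-t\sum b_jz_j$ is critical in $z_J$, and $F_S$ is invariant under $X$. Proposition~\ref{count} and \eqref{match} give $\nu_{J,S}(\gamma)>0$ and $\ord H=\gamma$. By \eqref{euler}, $\ord F=\gamma$. Therefore $\Theta=1/\gamma\le\vartheta(A)$.

\subsection*{Step 3. The inequality $\Theta\ge\vartheta(A)$}
Let $(J,S)$ be a frame with $\nu_{J,S}(\gamma)\ne0$, and fix $c^0\in U$. We have $(0,c^0)\in Z_S$, by Proposition~\ref{wildprop} if $S\ne\emptyset$ and trivially otherwise. As $\mathcal G$ is dense, there are $(\xi,c,b)\in\mathcal G$ with $((\xi_I,0),c)$ arbitrarily close to $(0,c^0)$.

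Choose $v\in\Q^J$ equal to $1$ on $S$, and form $h$ for the arc $(\xi_I,t^v\xi_J)$ with constant $c$ and $b$. By Proposition~\ref{count}, $h$ has a critical point $y$ of level $\gamma$. Put $z(t)=y\cdot(\xi_I,t^v\xi_J)$. Then $\ord H=\gamma$, and $\ord z_j\ge\gamma-1>0$ for $j\in J$.

Criticality means that $\partial H/\partial z_j=0$ for $j\in J\setminus K_0$, and that the vector $(z_j\,\partial H/\partial z_j)_{j\in J}$ lies in $V_S\otimes\Pu$. This vector has order at least $\gamma$. On the other hand, $z^a=t\xi^a$ for $a\in A_S$, so
\[
(z_j\,\partial F_S/\partial z_j)_{j\in J}=t\sum_{a\in A_S}c_a\xi^a\,\pi a=0 .
\]
The vectors $\pi a$, $a\in A_S$, span $V_S$. So we can add terms of order at least $\gamma-1$ to the corresponding $c_a$ and achieve $\partial(F_S+H)/\partial z_j=0$ for all $j\in J$. This does not change $H$.

Now $\partial F/\partial z_j=tb_j$ for $j\in J$. All $z^a$ have order at least $1$, and the $z_i$, $i\in I$, are non-zero constants. Hence the remaining partial derivatives of $F$ also have order at least $1$. By \eqref{euler}, $\ord F=\gamma$. The arc tends to $((\xi_I,0),c)$, so $\Theta\ge1/\gamma$.

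Thus $\Theta=\vartheta(A)$. Proposition~\ref{universal} now gives the upper bound and case (a).

\subsection*{Step 4. The lower bound}
Let $f\in\mathcal N(A)$ and $\nu_{J,\emptyset}(\gamma)\ne0$. For a compact face $S$ of $\Gamma_J$, let $f_S$ be the sum of the terms of $f$ whose exponents project into $S$. In the second inequality of \eqref{compare}, replace $z_J$ by $t^uz_J$, where $u>0$ supports $S$, and compare lowest-order terms. It follows that $f_S$ has no critical point in the torus with $z_I$ small. Apply Sard's theorem to the projection of $\{f_S=0\}$ to $\C^I$. We find arbitrarily small $\xi\in(\C^*)^I$ such that $f(\xi,\cdot)$ has Newton polyhedron $\Gamma_J$ and all the $f_S(\xi,\cdot)$ define smooth hypersurfaces in $(\C^*)^J$.

Let $g$ be the Taylor polynomial of $f(\xi,\cdot)$ of a large degree, and put $h(y)=g(y)-t\sum b_jy_j$ on $X=\C^J$, with $b\in\C^J$ general. If $\psi_h(u)>1$, then $u>0$. In this case $h_{G(u)}$ is either some $f_S(\xi,\cdot)$, or contains a term $b_jy_j$ with a general coefficient. So $h$ is regular. By Comment~1, $\nu_h=\nu_{J,\emptyset}$.

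Proposition~\ref{count} gives a critical point $y(t)$ of level $\gamma$, with $\ord h(y)=\gamma$ and $\ord y_j\ge\gamma-1$. The computation \eqref{euler} gives $\ord g(y)=\gamma$. If the degree of $g$ is large enough, the Taylor remainder and its first derivatives have order greater than $\gamma$ along the arc $(\xi,y(t))$. Along this arc we then have $\ord f=\gamma$ and $\ord\nabla f\ge1$. Hence $\theta_0(f)\ge\vartheta_0(A)$, and case (b) follows.

\subsection*{Step 5. Cases {\rm(c)} and {\rm(d)}}
Let $f=F(z,\tilde c(z))$ have an isolated singularity, and let $E$ be as in Step~2. If $\dim Z_E>|A|$, then $Z_E$ meets the graph of $\tilde c$ in positive dimension at $(0,\tilde c(0))$. This intersection consists of critical points of $F$, hence of $f$, which is impossible. So $Z_E=\{0\}\times\C^A$ and $I=\emptyset$. By Lemma~\ref{two}, $S=\emptyset$. Therefore $\Theta\le\vartheta_0(A)\le\theta_0(f)\le\Theta$.

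Finally, let $n\le3$. By Lemma~\ref{two}, a wild face requires $n=3$, $J=\{j\}$ and $S=\{k\}$ for some integer $k\ge1$. By Comment~2 it contributes $k/(k+1)$. All $z^a$, $a\in A$, are divisible by $z_j^k$, and $|A|\ge2$, so $\ord f\ge k+1$. A general line shows that $\theta_0(f)\ge1-1/\ord f$. Thus
\[
\theta_0(f)\le\vartheta(A)\le\max\{\vartheta_0(A),\,1-1/\ord f\}\le\theta_0(f).
\]
This completes the proof of Theorem~\ref{main}.\qed

\section{Three and four variables}

\begin{proof}[Proof of Theorem~\ref{surf}]
Denote the variables by $x,y,z$, and put $q=1/(1-\theta_0(f))$ and $\nu_J(m)=\nu_{J,\emptyset}(\frac m{m-1})$. By Theorem~\ref{main}(d), $q$ is the largest of $\ord f$ and the numbers $m$ for which some $\nu_J(m)$ is non-zero. The vectors without heavy variables are essential, and the largest $l(v)$ among them is $\ord f$. So fix $m>\ord f$. Write $f_v$ for the part of $f$ on $S_v$.

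Suppose first that, up to a permutation, $m=l(v)$ for a principal vector $v=(1,1,w)$ with $w>1$ and $\deg_zf_v\ge2$. This $v$ is essential, and we show that $q\ge m$. For general $\lambda$, the polynomial $P(\tau)=f_v(1,\lambda,\tau)$ has degree at least $2$ and is not a monomial. By non-degeneracy, its non-zero roots are simple. So it has at least two distinct roots, and hence $P'(\tau_0)=0\ne P(\tau_0)$ for some $\tau_0$. By Puiseux's theorem, $\partial f/\partial z$ vanishes along an arc $(t,\lambda t,t^w\tau(t))$ with $\tau(t)\to\tau_0$. There $\ord f=m$ and $\ord\nabla f\ge m-1$, so $q\ge m$.

Assume now that no such $v$ exists. It suffices to show that some $\nu_J(m)$ is non-zero if and only if $m=l(v)$ for an essential $v$. The relevant cells in $\R^J$ are
\[
\Delta_v=\conv\big(\pi S_v\cup\{e_j:v_j=1\}\big),
\]
where $v$ has support $J$ and $l(v)=m$. Such a cell has full dimension exactly when $v$ is principal. All cells together subdivide the polytope $\conv(A_J\cup\{e_j:j\in J\})$. A cell of positive volume in a coordinate subspace has $0$ in its affine hull. So it is a face of a full-dimensional cell of the same level, and of exactly one if the subspace is a hyperplane.

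The case $|J|=1$ gives only $m\le\ord f$. If $|J|=2$, a full cell is a triangle over an edge $\pi S_v$, whose heavy coordinate runs from $p$ to $p'>p$. Its volume is $(m-1)(p'-p)$, and $m-1$ is subtracted if $p=0$. The difference is non-negative, and it vanishes exactly when $v$ is exceptional.

Let $|J|=3$. Each cell $[e_i,me_i]$ on an axis contributes $m-1$. We write
\[
\frac{\nu_J(m)}{m-1}=\sum_{v}\delta(v)+\epsilon ,
\]
where $v$ runs over the principal vectors with positive coordinates and $l(v)=m$. Here $(m-1)\delta(v)$ is $\Vol\Delta_v$, minus the volumes of its facets in coordinate planes, plus $m-1$ for each axial cell that lies in $\Delta_v$ and in no other full cell. The number $\epsilon$ counts the axial cells that lie in at least two full cells.

If $y$ and $z$ are heavy, then $\Delta_v$ is a pyramid with apex $e_1$. Let $S'$ be the projection of $S_v$ to the $(y,z)$-plane, and let $\ell_y,\ell_z$ be the lengths of its intersections with the axes. Then
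\[
\delta(v)=2\operatorname{area}S'-\ell_y-\ell_z+\epsilon',
\]
where $\epsilon'=1$ if $0\in S'$ and $\ell_y\ell_z>0$, and $\epsilon'=0$ otherwise. There are three cases.
\begin{itemize}
\item If $\ell_y\ell_z=0$, then $\delta(v)\ge0$. Equality holds exactly for a triangle of height one over an axis.
\item If $\epsilon'=1$, then $\delta(v)\ge(\ell_y-1)(\ell_z-1)\ge0$. Again $\delta(v)=0$ exactly for such a triangle.
\item Otherwise $S'$ meets the axes in intervals $[a,a']$ and $[b,b']$ with $1\le a<a'$ and $1\le b<b'$. Then $\delta(v)\ge(a'-1)(b'-1)-(a-1)(b-1)>0$.
\end{itemize}

If only $z$ is heavy, then $f_v=g_0(x,y)+zg_1(x,y)$ by our assumption. Let $\ell$ be the lattice length of the Newton segment of $g_1$. The volume of $\Delta_v$ exceeds that of its facet in $\{z=0\}$ by $(m-1)\ell$. The cell has a facet in $\{y=0\}$ exactly when it is the only full cell containing $[e_1,me_1]$. This facet has volume $m-1$, so the two contributions cancel. The same holds for $\{x=0\}$. Hence $\delta(v)=\ell$.

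In all cases $\delta(v)\ge0$, with equality exactly when $v$ is exceptional. Finally, $[e_1,me_1]$ lies in two full cells if and only if it lies in a two-dimensional cell $\Delta_v$ not contained in a coordinate plane. Such a cell contains neither $e_2$ nor $e_3$, so the condition says precisely that $v$ is special. This proves the required equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
The three exponents of $f_0$ are linearly independent, so $f_0$ is non-degenerate. The exponent of $x_1^Ny^3z^2$ is obtained by adding $(N-1,0,0,\frac12)$ to a point of the segment joining the exponents of $x_1y^4$ and $x_1z^6$. So it lies in $\Gamma_+(f_0)$, on no compact face. This proves the first assertion.

For all $N\ge0$, the derivatives in $x_1$ and $x_2$ show that $|y|^4+|z|^6\le C|\nabla f_N|$ near $0$. Moreover,
\[
12f_0=3y\,\partial_yf_0+2z\,\partial_zf_0,\qquad 12f_N=3y\,\partial_yf_N+2z\,\partial_zf_N-x_1^Ny^3z^2\quad(N\ge1).
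\]
Hence $|f_0|\le C|\nabla f_0|^{7/6}$ and $|f_N|\le C|\nabla f_N|^{13/12}$. The arc $(x_1,x_2,y,z)=(t,0,0,t)$ shows that $\theta_0(f_0)=6/7$.

For $N\ge1$, fix a small $\varepsilon\ne0$ and put $(x_1,x_2,y,z)=(\varepsilon,\sigma-2\varepsilon,t^3\tau,t^2)$. Then
\[
f_N=t^{12}P+\varepsilon^Nt^{13}\tau^3,\qquad P=\varepsilon(\tau^2-1)^2+\sigma\tau^2 .
\]
The equations $\partial_yf_N=\partial_zf_N=0$ become
\[
12P+13\varepsilon^Nt\tau^3=0,\qquad \partial_\tau P+3\varepsilon^Nt\tau^2=0 .
\]
At $t=0$ they have the simple solution $(\sigma,\tau)=(0,1)$, which extends to small $t$. Along the resulting arc, $\ord\nabla f_N=12$ and $f_N=-\frac1{12}\varepsilon^Nt^{13}\tau^3$. Since $\varepsilon$ is arbitrarily small, $\theta_0(f_N)=12/13$.
\end{proof}

\section{Concluding remarks}

1. The two exponents in Theorem~\ref{counter} illustrate Comment~2. For $J=\{y,z\}$, the edge of $\Gamma_J$ with normal $(3,2)$ is wild. It has $d=12$, while $d'=14$ for $f_0$ and $d'=13$ for $f_N$.

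2. Genericity cannot be omitted from Theorem~\ref{main}(a) even if $A$ is the set of minimal exponents of $f$ itself. The germ $f=f_0(x_1,x_2,y+x_1z^2,z)$ has exponent $6/7$ and differs from $f_0$ only by terms lying in $\Gamma_+(f_0)$ off its compact faces. Its support contains $x_1^2y^3z^2$. So $f_2\in\mathcal N(A)$, and $\vartheta(A)\ge12/13$.

3. If no point of $A$ has a coordinate equal to $1$, the signs in \eqref{nu} can be ignored: $1/\vartheta(A)$ is the least level $\gamma>1$ of a cell of positive volume, over all frames and all $K$. Indeed, for a given frame and level, choose a minimal $K$ having such a cell. Proposition~\ref{count} gives a critical point of the restriction of $h$ to $\{y_j=0,\ j\in J\setminus K\}$. Step~3 applies to this point, because $\partial F/\partial z_j$ vanishes on $\{z_j=0\}$. For general $A$ and $n\ge4$, we have not replaced the alternating sums by a face-by-face criterion like that of Theorem~\ref{surf}.

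\begin{thebibliography}{99}
\bibitem{AH} T.~Amdeberhan and T.~H.~H\`a, \emph{Optimal {\L}ojasiewicz--Simon exponents and the intrinsic singularities of analytic functionals}, arXiv:2609.29918.
\bibitem{Arn} V.~I.~Arnold, \emph{Arnold's problems}, Springer, 2004.
\bibitem{Ber} D.~N.~Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.
\bibitem{Biv} C.~Bivi\`a-Ausina, \emph{{\L}ojasiewicz exponents, the integral closure of ideals and Newton polyhedra}, J. Math. Soc. Japan 55 (2003), 655--668.
\bibitem{Brz} S.~Brzostowski, \emph{A note on the {\L}ojasiewicz exponent of non-degenerate isolated hypersurface singularities}, in: Analytic and Algebraic Geometry 3, {\L}\'od\'z Univ. Press, 2019, 27--40.
\bibitem{BKO12} S.~Brzostowski, T.~Krasi\'nski and G.~Oleksik, \emph{A conjecture on the {\L}ojasiewicz exponent}, J. Singul. 6 (2012), 124--130.
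\bibitem{BKO} S.~Brzostowski, T.~Krasi\'nski and G.~Oleksik, \emph{The {\L}ojasiewicz exponent of non-degenerate surface singularities}, arXiv:2010.06071.
\bibitem{DFS} A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. 20 (2007), 1111--1133.
\bibitem{Est} A.~Esterov, \emph{Engineered complete intersections: slightly degenerate Bernstein--Kouchnirenko--Khovanskii}, arXiv:2401.12099.
\bibitem{Hir} H.~Hironaka, \emph{Normal cones in analytic Whitney stratifications}, Publ. Math. IH\'ES 36 (1969), 127--138.
\bibitem{Kou} A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.
\bibitem{LM} L\^e D.~T. and Z.~Mebkhout, \emph{Vari\'et\'es caract\'eristiques et vari\'et\'es polaires}, C. R. Acad. Sci. Paris S\'er. I 296 (1983), 129--132.
\bibitem{LT} M.~Lejeune-Jalabert and B.~Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. 17 (2008), 781--859.
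\bibitem{Len} A.~Lenarcik, \emph{On the {\L}ojasiewicz exponent of the gradient of a holomorphic function}, Banach Center Publ. 44 (1998), 149--166.
\bibitem{Oka15} M.~Oka, \emph{On Milnor fibrations of mixed functions, $a_f$-condition and boundary stability}, Kodai Math. J. 38 (2015), 581--603.
\bibitem{Oka20} M.~Oka, \emph{{\L}ojasiewicz exponents of a certain analytic functions}, arXiv:2011.11252.
\bibitem{Ole} G.~Oleksik, \emph{The {\L}ojasiewicz exponent of nondegenerate surface singularities}, Acta Math. Hungar. 138 (2013), 179--199.
\bibitem{Sel} F.~Selyanin, \emph{Arnold's monotonicity problem}, arXiv:2006.11795.
\bibitem{Sig} B.~Sigur{\dh}sson, \emph{On the Jacobian polygon and {\L}ojasiewicz exponent of isolated complex hypersurface singularities}, arXiv:2509.06150.
\bibitem{Tei} B.~Teissier, \emph{Vari\'et\'es polaires I}, Invent. Math. 40 (1977), 267--292.
\bibitem{Yos} E.~Yoshinaga, \emph{Topologically principal part of analytic functions}, Trans. Amer. Math. Soc. 314 (1989), 803--814.
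\end{thebibliography}

\end{document}
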